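\documentclass[a4paper]{amsart}

\usepackage{amssymb,tikz,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}

\begin{document}

\title[A short proof of degeneration of cone structures]{A short proof that hyperbolic cone structures can degenerate with decreasing cone angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshida showed that hyperbolic cone structures on an alternating link in the thickened torus can degenerate while their cone angles decrease, with one or two intersections of cone loci in the limit. His proof determines all the dihedral angles that a certain polyhedron can have.

In this paper, we prove his theorem by writing down two one-parameter families of this polyhedron. Their shape parameters are monomials, and the monotonicity of the angles can be read off directly. All four cone angles strictly decrease in both families.
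\end{abstract}

\maketitle

\section{Introduction}
\label{section:intro}

Let $\Sigma=\Sigma_{1}\sqcup\dots\sqcup\Sigma_{n}$ be a link in a 3-manifold $X$. A \textit{hyperbolic cone structure} on $(X,\Sigma)$ is a complete path metric of finite volume, taken up to isotopy, which is hyperbolic outside $\Sigma$ and is given near $\Sigma_{j}$ by
\begin{equation}
\label{eq:cone}
dr^{2}+\sinh^{2}r\,d\theta^{2}+\cosh^{2}r\,dz^{2},
\qquad \theta\in\R/\theta_{j}\Z .
\end{equation}
We call $\Sigma_{j}$ a \textit{cone locus} and $\theta_{j}$ its \textit{cone angle}. Cone angle zero stands for a cusp. Write $\mathcal{C}$ for the space of cone structures on $(X,\Sigma)$ with all $\theta_{j}\leq 2\pi$, with the pointed Gromov--Hausdorff topology.

Hodgson and Kerckhoff~\cite{HK} proved that the cone angles are local coordinates on $\mathcal{C}$. Kojima proved that cone angles not exceeding $\pi$ determine the structure globally. He reduced this to the Mostow--Prasad rigidity by means of the following result.

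\begin{thm}[Kojima~\cite{Kojima}]
\label{thm:kojima}
Starting from a cone structure whose cone angles are at most $\pi$, one can decrease the cone angles arbitrarily, down to zero, through a continuous family in $\mathcal{C}$.
\end{thm}

Yoshida~\cite[Theorem 1.4]{Yoshida} discovered that this fails for cone angles less than $2\pi$. Following him, we call a path $[0,1)\to\mathcal{C}$ a \textit{continuous degenerating family} if its cone angles converge at the open end while the path itself has no limit in $\mathcal{C}$.

His example is the following link. Let $T^{2}=(\R/2\Z)^{2}$, and let $I$ be an open interval, which we identify with $\R$. Let $s_{1},\dots,s_{4}$ be the sides of the square $S=[0,1]^{2}\subset T^{2}$ in cyclic order. The index $j$ is always taken modulo 4. Each $s_{j}$ extends to a straight circle in $T^{2}$, and these four circles cross at the corners of $S$. They form the diagram of an alternating link $L=L_{1}\sqcup\dots\sqcup L_{4}\subset T^{2}\times I$, in which $L_{j}$ passes under $L_{j+1}$ at the corner $s_{j}\cap s_{j+1}$. The two ends of $T^{2}\times I$ will be cusps. We prove Yoshida's theorem in the following form.

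\begin{thm}
\label{thm:main}
There are two continuous degenerating families of cone structures on $(T^{2}\times I,L)$ along which all four cone angles lie in $(\pi,2\pi)$ and strictly decrease. In their limits, the cone loci meet exactly as follows.
\begin{enumerate}
\item For the first family, $L_{1}$ and $L_{2}$ meet in one point.
\item For the second family, $L_{2}$ meets each of $L_{1}$ and $L_{3}$ in one point.
\end{enumerate}
Each intersection is transversal, and in fact orthogonal.
\end{thm}

The link $L$ is a quotient of the infinite square weave, whose geometry was studied by Champanerkar, Kofman, and Purcell~\cite{CKP}. Its complement is obtained by doubling a regular ideal octahedron twice; see Kolpakov and Martelli~\cite{KM}. Yoshida obtained cone structures by doubling a tetragonal trapezohedron in the same way. He later continued these structures past the degeneration by allowing holes~\cite{Holed}.

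We take from \cite{Yoshida} the polyhedron, its gluing, and its shape parameters $q_{1},\dots,q_{4},t$. The difference lies in how the families are found. Yoshida prescribes the angles and solves for the shape. He proves that the map from shapes to angles is invertible, eliminates the shape parameters to describe the realizable angles by four polynomials of degree six, and checks the signs of these polynomials along paths. We need none of these steps. We put
\[
t=4x,\qquad
(q_{1},\dots,q_{4})=(x,x,x^{-1},x^{-1})\ \text{ or }\ (x,x,x,x^{-3}),
\]
and let $x$ decrease from $1$ to $1/\sqrt{2}$. The angles then decrease by inspection, and the degeneration occurs when $2x^{2}-1$ vanishes. This does not recover Yoshida's description of all realizable angles, which is of independent interest.

Section~\ref{section:link} passes from polyhedra to cone structures, and Section~\ref{section:family} constructs the polyhedra. The proofs use none of the results quoted above.

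\section{Cone structures from a trapezohedron}
\label{section:link}

We work in the upper half-space $\HH^{3}=\mathbb{C}\times\R_{>0}$. By a \textit{trapezohedron} we mean a convex polyhedron $\Delta\subset\HH^{3}$ of finite volume with ideal vertices $0,\infty$, finite vertices $P_{j},Q_{j}$, and eight faces
\[
F_{j}=0\,Q_{j-1}P_{j}Q_{j},\qquad G_{j}=\infty\,P_{j}Q_{j}P_{j+1},
\]
whose dihedral angles are $\pi/2$ except possibly at the four edges $E_{j}=P_{j}Q_{j}=F_{j}\cap G_{j}$. Let $\alpha_{j}\in(0,\pi)$ be the dihedral angle at $E_{j}$. We allow $Q_{j}=P_{j+1}$, but no other coincidence of vertices. In that case $G_{j}$ and $F_{j+1}$ are triangles, and we say that $\Delta$ is \textit{pinched at $j$}.

Let $B_{1}$ and $B_{2}$ be the unions of the faces of odd and of even index, respectively. Form the path metric space $M(\Delta)$ from $\Delta\times(\Z/2\Z)^{2}$ by identifying $(u,a)$ with $(u,a+e_{k})$ whenever $u\in B_{k}$, where $e_{1},e_{2}$ is the standard basis. The edge $E_{j}$ lies in one of $B_{1},B_{2}$ and meets the other exactly in its endpoints. Hence its copies form a circle $K_{j}\subset M(\Delta)$ made of two arcs.

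The next two propositions spell out the gluing used in \cite{Yoshida}.

\begin{prop}
\label{prop:glue}
If $\Delta$ is not pinched, then $M(\Delta)$ gives a cone structure on $(T^{2}\times I,L)$ in which $L_{j}=K_{j}$ has cone angle $2\alpha_{j}$.
\end{prop}

\begin{proof}
The four edge paths $0\,Q_{j}P_{j+1}\infty$ cut $\partial\Delta$ into the four bigons $F_{j}\cup G_{j}$. Map these bigons homeomorphically onto the strips $s_{j}\times I$, so that $Q_{j}$ and $P_{j+1}$ lie over the corner $s_{j}\cap s_{j+1}$ at heights $-1$ and $1$, and each $E_{j}$ becomes a straight segment. Both $\Delta$ and $S\times I$ become balls when their two ends are added, so this map extends to a homeomorphism $\Delta\to S\times I$. The four copies of $S$ glue up to $T^{2}$, and thus $M(\Delta)\cong T^{2}\times I$. The circle $K_{j}$ projects bijectively to the circle extending $s_{j}$, and it passes under $K_{j+1}$. Hence these circles form the link $L$.

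Every edge other than the $E_{j}$ separates $B_{1}$ from $B_{2}$. Four right angles meet around it in $M(\Delta)$, so the metric is hyperbolic there. Two angles $\alpha_{j}$ meet around each copy of $E_{j}$. Near an endpoint of $E_{j}$, the polyhedron is the region $\{0\leq\theta\leq\alpha_{j},\ z\geq 0\}$ in cylindrical coordinates. The faces $\theta=0$ and $\theta=\alpha_{j}$ belong to one $B_{k}$, and the face $z=0$ belongs to the other. Hence the four copies form the model~\eqref{eq:cone} with angle $2\alpha_{j}$. Finally, four copies of a rectangular horospherical section at $0$ or $\infty$ form a flat torus, so both ends are complete cusps.
\end{proof}

\begin{prop}
\label{prop:limit}
Let $\Delta_{x}$, $x_{0}\leq x\leq 1$, be trapezohedra whose vertices depend continuously on $x$. Suppose that $\Delta_{x}$ is pinched if and only if $x=x_{0}$. Then, as $x$ decreases to $x_{0}$, the spaces $M(\Delta_{x})$ with $x>x_{0}$ form a continuous degenerating family with pointed Gromov--Hausdorff limit $M(\Delta_{x_{0}})$. In this limit, $K_{j}$ and $K_{j+1}$ cross orthogonally at one point for each $j$ at which $\Delta_{x_{0}}$ is pinched, and there are no other intersections.
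\end{prop}

\begin{proof}
The distance from $(u,a)$ to $(v,b)$ in $M(\Delta_{x})$ is the least length of a path from $u$ to $v$ in $\Delta_{x}$ that visits $B_{k}$ for each $k$ with $a_{k}\neq b_{k}$. Indeed, a path between the two points projects to such a path, and such a path lifts by changing copies at the visits. By convexity, it suffices to consider broken geodesics with one break for each required visit. The polyhedron and its faces are convex hulls of continuously moving vertices, so this distance is continuous in $(x,u,v)$.

Take as base point $(0,1)\in\HH^{3}$ in a fixed copy of $\Delta_{x}$. It follows that $M(\Delta_{x})$, together with its circles $K_{j}$, varies continuously in the pointed Gromov--Hausdorff topology on all of $[x_{0},1]$. The angles $\alpha_{j}$ are also continuous there. For $x>x_{0}$ the combinatorial type is constant, so the homeomorphisms of Proposition~\ref{prop:glue} can be chosen continuously in $x$. This gives a path in $\mathcal{C}$.

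Now let $x=x_{0}$. The edges $E_{j}$ meet one another only at the pinched vertices $Q_{j}=P_{j+1}$. Such a vertex lies in $B_{1}\cap B_{2}$, so it gives a single point of $M(\Delta_{x_{0}})$. For $x>x_{0}$, the edge $E_{j}=F_{j}\cap G_{j}$ is perpendicular to $F_{j+1}$ because both $F_{j}$ and $G_{j}$ are. This persists at $x_{0}$, and $F_{j+1}$ contains $E_{j+1}$. Hence both arcs of $K_{j}$ meet both arcs of $K_{j+1}$ at right angles.

Away from these crossings, the local description in the proof of Proposition~\ref{prop:glue} still applies. Since $2\alpha_{j}<2\pi$, the set where $M(\Delta_{x_{0}})$ is not locally isometric to $\HH^{3}$ is exactly $\bigcup_{j}K_{j}$. This set has a 4-valent vertex, so $M(\Delta_{x_{0}})$ is not isometric to any element of $\mathcal{C}$. Therefore the path has no limit in $\mathcal{C}$. (The choice of base points does not matter. Those at bounded distance from ours give the same limit space, and those escaping into a cusp give a line.)
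\end{proof}

\section{Two families of trapezohedra}
\label{section:family}

Given positive numbers $p_{1},\dots,p_{4}$ and $t$, put
\[
q_{j}=\frac{p_{j+1}}{p_{j}},\qquad \beta_{j}=\arctan q_{j},\qquad \phi=\arctan t .
\]
The following lemma corresponds to the case of \cite[Lemmas 3.4 and 3.5]{Yoshida} in which no $\alpha_{j}$ is acute. In this case it can be proved by comparing directions in the plane, without computing any intersection of circles. The comparison uses the standard fact behind power diagrams~\cite{Aurenhammer}, that the squared heights of two hemispheres differ by an affine function.

\begin{lem}
\label{lem:shape}
Suppose that
\begin{equation}
\label{eq:cond}
\beta_{j}\leq\phi\leq\beta_{j}+\beta_{j+1}\quad\text{for all } j.
\end{equation}
Then there is a trapezohedron $\Delta$, with vertices depending continuously on the $p_{j}$ and $t$, such that
\begin{equation}
\label{eq:angle}
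-\cos\alpha_{j}=\Bigl(1-\frac{q_{j}}{t}\Bigr)\sin\phi .
\end{equation}
It is pinched at $j$ if and only if $\phi=\beta_{j}+\beta_{j+1}$.
\end{lem}

\begin{proof}
Let $i=\sqrt{-1}$, and let $\langle\cdot,\cdot\rangle$ be the Euclidean inner product. Put
\[
A_{j}=i^{j}(p_{j}+ip_{j+1}),\qquad m_{j}=i^{j}p_{j}(1+it).
\]
The points $A_{j}$ are the corners of the rectangle $R=\{w\in\mathbb{C}\mid\langle w,i^{j}\rangle\leq p_{j}\text{ for all }j\}$. Let $H_{j}$ be the hemisphere with center $m_{j}$ and radius $|m_{j}|$. Its squared height over $w$ is $f_{j}(w)=2\langle w,m_{j}\rangle-|w|^{2}$. Define the convex polyhedron
\[
\Delta=\{(w,h)\in\HH^{3}\mid w\in R,\ h^{2}\geq\max_{j}f_{j}(w)\}.
\]

\textit{Ideal points.}
Every $w\in R$ can be written as $i^{j}(a+ib)$ for some $j$, with $0\leq a\leq p_{j}$ and $0\leq b\leq p_{j+1}$. Since $p_{j+1}\leq tp_{j}$ by~\eqref{eq:cond}, we have
\[
f_{j}(w)=a(2p_{j}-a)+b(2tp_{j}-b)\geq|w|^{2}.
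\]
Thus $\Delta$ reaches the sphere at infinity only at $0$ and $\infty$, and it has finite volume.

\textit{Faces.}
The points $m_{j}$ lie on four successively perpendicular rays from $0$, so they are the vertices of a convex quadrilateral. Its side $m_{j}m_{j+1}$ has outward normal
\[
n_{j}=-i(m_{j+1}-m_{j})=i^{j}(1+it)(p_{j+1}+ip_{j}).
\]
The value $f_{j}(w)$ is the largest of the four exactly when $m_{j}$ maximizes $\langle w,\cdot\rangle$ on this quadrilateral, that is, when $w$ lies in the sector between $n_{j-1}$ and $n_{j}$. We have
\[
\arg A_{j}=\frac{j\pi}{2}+\beta_{j},\qquad
\arg n_{j}=\frac{(j+1)\pi}{2}+\phi-\beta_{j},
\]
so \eqref{eq:cond} gives $\arg A_{j}<\arg n_{j}\leq\arg A_{j+1}$. Hence the ray from $0$ through $n_{j}$ leaves $R$ at a point $N_{j}\neq A_{j}$ of the side $A_{j}A_{j+1}$, and $N_{j}=A_{j+1}$ if and only if $\phi=\beta_{j}+\beta_{j+1}$. See Figure~\ref{fig:rect}.

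Let $P_{j}$ and $Q_{j}$ be the lowest points of $\Delta$ over $A_{j}$ and $N_{j}$. They depend continuously on the parameters. The face of $\Delta$ in $H_{j}$ lies over the polygon $0\,N_{j-1}A_{j}N_{j}$, so it is $F_{j}=0\,Q_{j-1}P_{j}Q_{j}$. The vertical face over $A_{j}A_{j+1}$ is then $G_{j}=\infty\,P_{j}Q_{j}P_{j+1}$.

\textit{Angles.}
We have $G_{j}\perp G_{j+1}$ because $R$ is a rectangle, and $F_{j}\perp F_{j+1}$ because the radii of $H_{j}$ and $H_{j+1}$ at $0$ are perpendicular. We have $G_{j}\perp F_{j+1}$ because the line $A_{j}A_{j+1}$, given by $\langle w,i^{j+1}\rangle=p_{j+1}$, contains $m_{j+1}$. This accounts for all edges but the $E_{j}$. At a point $u\in E_{j}$, the outward Euclidean unit normals of $G_{j}$ and $F_{j}$ are $i^{j+1}$ and $(m_{j}-u)/|m_{j}|$. Their inner product is
\[
-\cos\alpha_{j}=\frac{tp_{j}-p_{j+1}}{p_{j}\sqrt{1+t^{2}}}
=\Bigl(1-\frac{q_{j}}{t}\Bigr)\sin\phi . \qedhere
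\]
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.3,font=\scriptsize]
\begin{scope}
\draw (-1,-1) rectangle (1,1);
\draw (-1,-.6)--(1,.6) (.6,-1)--(-.6,1);
\draw[line width=2pt] (-1,1)--(-1,-.6) (-1,-1)--(.6,-1) (1,-1)--(1,.6) (1,1)--(-.6,1);
\node[left] at (-1,1) {$A_1$};
\node[left] at (-1,-1) {$A_2$};
\node[right] at (1,-1) {$A_3$};
\node[right] at (1,1) {$A_4$};
\node[left] at (-1,-.6) {$N_1$};
\node[below] at (.6,-1) {$N_2$};
\node[right] at (1,.6) {$N_3$};
\node[above] at (-.6,1) {$N_4$};
\node at (.05,.2) {$0$};
\end{scope}
\begin{scope}[shift={(3.1,-.25)}]
\draw (-.707,-.5) rectangle (.707,1);
\draw (-.707,-.5)--(0,0)--(.354,-.5) (.707,.2)--(0,0)--(-.283,1);
\draw[line width=2pt] (-.707,1)--(-.707,-.5)--(.354,-.5) (.707,-.5)--(.707,.2) (.707,1)--(-.283,1);
\fill (-.707,-.5) circle (.06);
\node[below] at (-.707,-.55) {$N_1=A_2$};
\end{scope}
\begin{scope}[shift={(5.8,-.25)}]
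\draw (-.707,-.5) rectangle (.354,1);
\draw (-.707,-.5)--(0,0)--(.354,-.5) (.354,.25)--(0,0)--(0,1);
\draw[line width=2pt] (-.707,1)--(-.707,-.5)--(.354,-.5)--(.354,.25) (.354,1)--(0,1);
\fill (-.707,-.5) circle (.06);
\fill (.354,-.5) circle (.06);
\node[below] at (-.8,-.55) {$N_1=A_2$};
\node[below] at (.45,-.55) {$N_2=A_3$};
\end{scope}
\end{tikzpicture}
\caption{The polyhedron $\Delta$ seen from $\infty$, with the edges $E_{j}$ in bold. The two families start from the left picture and end at the middle and right pictures.}
\label{fig:rect}
\end{figure}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $x_{0}=1/\sqrt{2}$. For $x_{0}\leq x\leq 1$, put $t=4x$. Take $(p_{1},\dots,p_{4})=(1,x,x^{2},x)$ for the first family and $(1,x,x^{2},x^{3})$ for the second. Then, respectively,
\[
(q_{1},\dots,q_{4})=(x,x,x^{-1},x^{-1})\quad\text{and}\quad(x,x,x,x^{-3}).
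\]
Each ratio $q_{j}/t$ is one of
\begin{equation}
\label{eq:ratio}
\frac{1}{4},\qquad\frac{1}{4x^{2}},\qquad\frac{1}{4x^{4}}.
\end{equation}
These are at most $1$, so $\beta_{j}\leq\phi$. Put $\beta=\arctan x$. Since $q_{j}\geq x$ and
\[
\cot\phi-\cot 2\beta=\frac{1}{4x}-\frac{1-x^{2}}{2x}=\frac{2x^{2}-1}{4x}\geq 0,
\]
we have $\phi\leq 2\beta\leq\beta_{j}+\beta_{j+1}$. Both inequalities are equalities if and only if $x=x_{0}$ and $q_{j}=q_{j+1}=x$.

Lemma~\ref{lem:shape} therefore gives trapezohedra $\Delta_{x}$, which are not pinched for $x>x_{0}$. The trapezohedron $\Delta_{x_{0}}$ is pinched exactly at $j=1$ in the first family, and exactly at $j=1,2$ in the second. By Propositions~\ref{prop:glue} and~\ref{prop:limit}, we obtain continuous degenerating families on $(T^{2}\times I,L)$ with the asserted intersections.

Let $x$ decrease in $(x_{0},1]$. By~\eqref{eq:ratio}, the factor $1-q_{j}/t$ in~\eqref{eq:angle} is positive and does not increase. The factor $\sin\phi$ is positive and strictly decreases. Hence $-\cos\alpha_{j}$ is positive and strictly decreases, which means that each cone angle $2\alpha_{j}$ lies in $(\pi,2\pi)$ and strictly decreases. By~\eqref{eq:angle}, the limiting cone angles of the two families are
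\[
\Bigl(\frac{3\pi}{2},\frac{3\pi}{2},\theta_{*},\theta_{*}\Bigr)
\quad\text{and}\quad
\Bigl(\frac{3\pi}{2},\frac{3\pi}{2},\frac{3\pi}{2},\pi\Bigr),
\]
where $\theta_{*}=2\arccos(-\sqrt{2}/3)$.
\end{proof}

\end{document}
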